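\documentclass[12pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[leqno]{amsmath}
\usepackage{amssymb}
\usepackage[shortlabels]{enumitem}
\usepackage[margin=1.1in]{geometry}
\usepackage{thm-restate}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\dist}{dist}
\newcommand{\eps}{\varepsilon}
\newcounter{tbox}
\newcommand{\sta}[1]{\par\medskip\refstepcounter{tbox}\noindent(\thetbox)\ \emph{#1}\par\medskip}

\title[Dominated separators and induced minors]{Dominated separators of optimal size in graphs excluding an induced minor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A set $S$ of vertices in a graph is \emph{dominated} by a set $X$ if every vertex of $S$ belongs to $X$ or has a neighbor in $X$. We prove that for every graph $H$, every $n$-vertex graph with no induced minor isomorphic to $H$ has a balanced separator dominated by $O_H(\sqrt n)$ vertices. This is the induced minor counterpart of the separator theorem of Alon, Seymour and Thomas. It is optimal whenever $H$ is not planar, and it removes the polylogarithmic factor from a recent bound of Filtser, Karol, Le and Lehner. Moreover, $n$ can be replaced by the stability number of the graph, and the constant is polynomial in $|V(H)|$.
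\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

All graphs are finite and simple, and $[k]$ stands for $\{1,\ldots,k\}$. We identify a set of vertices of a graph $G$ with the subgraph that it induces. For $X\subseteq V(G)$, the set $N[X]$ consists of the vertices in $X$ and their neighbors, and a subset of $N[X]$ is said to be \emph{dominated} by $X$. Two sets are \emph{anticomplete} if they are disjoint and no edge joins them. The \emph{stability number} $\alpha(G)$ is the largest size of a stable set in $G$. Undefined terms are as in \cite{diestel}.

A \emph{weight function} on $G$ assigns a non-negative real $w(v)$ to each vertex $v$, with total at most $1$; the \emph{weight} $w(X)$ of a set $X$ is the sum of the weights of its members. A set $S\subseteq V(G)$ is a \emph{$w$-balanced separator} if no component of $G\setminus S$ has weight more than $1/2$. Lipton and Tarjan \cite{LT} found balanced separators of size $O(\sqrt n)$ in $n$-vertex planar graphs, and their theorem extends to all proper minor-closed classes:

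\begin{theorem}[Alon, Seymour and Thomas \cite{AST}]\label{thm:AST}
Let $G$ be an $n$-vertex graph with no $K_h$ minor and let $w$ be a weight function on $G$. Then $G$ has a $w$-balanced separator of size at most $h^{3/2}\sqrt n$.
\end{theorem}

Our concern is the corresponding statement for \emph{induced minors}, which are the graphs obtained by deleting vertices and contracting edges. We call $G$ \emph{$H$-induced-minor-free} if none of its induced minors is isomorphic to $H$. Such graphs may contain arbitrarily large cliques, so the size of a separator cannot be bounded as in Theorem~\ref{thm:AST}. One remedy is to count edges: Korhonen and Lokshtanov \cite{KL}, building on work of Lee \cite{lee}, obtained balanced separators of size $O_H(\sqrt m)$ in $H$-induced-minor-free graphs with $m$ edges. Another remedy, which remains meaningful for dense graphs, is to count the vertices needed to dominate the separator. For planar $H$, Gartland and Lokshtanov conjectured that a bounded number suffices (see \cite{gartland}). For general $H$, the counterpart of Theorem~\ref{thm:AST} is the following.

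\begin{question}\label{q:main}
Let $H$ be a graph. Does every $n$-vertex $H$-induced-minor-free graph have a balanced separator dominated by $O_H(\sqrt n)$ vertices?
\end{question}

Nothing better can hold when $H$ is not planar. The square grid on $n$ vertices is then $H$-induced-minor-free, it has maximum degree four, and its balanced separators for uniform weights have size $\Omega(\sqrt n)$.

The best upper bound known to us is due to Filtser, Karol, Le and Lehner \cite{FKLL}. They call these separators \emph{star-based}, and they prove a bound of $\tilde O(\sqrt n)$, which answers Question~\ref{q:main} up to a polylogarithmic factor. We answer it in full. In fact, the number of vertices can be replaced by the stability number:

\begin{restatable}{theorem}{mainthm}\label{thm:main}
Let $h\geq 2$, let $H$ be a graph on at most $h$ vertices, and let $G$ be an $H$-induced-minor-free graph. Then for every weight function $w$ on $G$, there exists $X\subseteq V(G)$ with $|X|\leq 320h^9\sqrt{\alpha(G)}$ such that $N[X]$ is a $w$-balanced separator in $G$.
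\end{restatable}

No attempt has been made to optimize the dependence on $h$. Applying the theorem recursively gives tree decompositions. The \emph{tree independence number} of $G$ is the least $k$ such that $G$ has a tree decomposition whose bags all have stability number at most $k$.

\begin{restatable}{corollary}{maincor}\label{cor:main}
Let $h\geq 2$ and let $H$ be a graph on at most $h$ vertices. Every $n$-vertex $H$-induced-minor-free graph $G$ has a tree decomposition in which each bag is dominated by at most $1100h^9\sqrt n$ vertices. If in addition $G$ has no induced $K_{1,d}$, then its tree independence number is at most $1100dh^9\sqrt n$.
\end{restatable}

Grids show again that the order of growth is right for non-planar $H$ and $d\geq 5$. See \cite{tiIX} for the possible growth rates of the tree independence number in classes closed under induced minors.

Parts of our argument resemble a paper of Chudnovsky, Hajebi and Spirkl \cite{tw17} on a different subject, anticomplete sets of large treewidth. To find an induced minor, they first build an ordinary complete or complete bipartite model, and make it induced afterwards. They do so by discarding branch sets, and by \emph{alignment}: if the attachments to a path are confined to known intervals, then cutting the path between the intervals produces anticomplete pieces. The first step has an analog in Section~\ref{sec:private} and the second in Section~\ref{sec:ball}. One difference is that alignment is obtained in \cite{tw17} by excluding a complete bipartite induced minor. Our graphs may have large complete bipartite induced minors, so we have to construct paths that are aligned from the start. The proofs are self-contained.

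\section{Models, layers and a sketch of the proof}\label{sec:prelim}

Let $F$ and $G$ be graphs. An \emph{induced model of $F$ in $G$} is a family $(X_v:v\in V(F))$ of pairwise disjoint, non-empty, connected sets in $G$, such that for distinct $u,v\in V(F)$, the sets $X_u$ and $X_v$ are anticomplete exactly when $uv\notin E(F)$. Such a model exists if and only if $F$ is isomorphic to an induced minor of $G$. We write $F^{(1)}$ for the graph obtained from $F$ by subdividing each edge once, and we call $G$ \emph{$h$-restricted} if it is $K_h^{(1)}$-induced-minor-free. This property passes to induced subgraphs.

\begin{lemma}\label{lem:restricted}
The following hold for all $h\geq 2$.
\begin{enumerate}[\rm (a)]
\item\label{res:a} If $|V(H)|\leq h$, then every $H$-induced-minor-free graph is $h$-restricted.
\item\label{res:b} Every $h$-restricted graph is $K_{h,h}^{(1)}$-induced-minor-free.
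\end{enumerate}
\end{lemma}

\begin{proof}
For \ref{res:a}, note that $H^{(1)}$ is an induced subgraph of $K_h^{(1)}$, and contracts to $H$. For \ref{res:b}, let $\{a_1,\ldots,a_h\}$ and $\{b_1,\ldots,b_h\}$ be the sides of $K_{h,h}$. In $K_{h,h}^{(1)}$, contract the subdivided edge $a_ib_i$ to a single vertex for each $i$, and delete the vertex subdividing $a_ib_j$ whenever $i>j$. The result is $K_h^{(1)}$.
\end{proof}

Theorem~\ref{thm:main} will follow by applying the next result $2h$ times.

\begin{restatable}{theorem}{onestep}\label{thm:onestep}
Let $h,\Delta\geq 2$ be integers, let $G$ be an $h$-restricted graph with $2\alpha(G)\leq \Delta^2$, and let $w$ be a weight function on $G$. Then there exists $X\subseteq V(G)$ with $|X|\leq 80h^8\Delta$ such that every component of $G\setminus N[X]$ has weight at most $1-1/(2h)$.
\end{restatable}

For $R\subseteq V(G)$ and $v\in R$, we denote by $\dist_R$ the distance in the subgraph induced by $R$, and by $B_R(v,r)$ the set of all $u\in R$ with $\dist_R(u,v)\leq r$. The hypothesis on $\Delta$ is used only through the following lemma.

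\begin{lemma}\label{lem:layers}
Let $\Delta\geq 2$ be an integer, let $F$ be a connected graph with $2\alpha(F)\leq\Delta^2$, and let $r\in V(F)$. Then the following hold.
\begin{enumerate}[\rm (a)]
\item\label{lay:a} All distances in $F$ are less than $\Delta^2$.
\item\label{lay:b} There exists $a\in[\Delta]$ such that the set $Y=\{v\in V(F):\dist_F(r,v)\equiv a \pmod\Delta\}$ satisfies $\alpha(Y)\leq\Delta$. On each component of $F\setminus Y$, any two values of $\dist_F(r,\cdot)$ differ by less than $\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
A shortest path is induced, so it has at most $2\alpha(F)$ vertices. This gives \ref{lay:a}. Let $L_k$ be the set of vertices at distance exactly $k$ from $r$. The sets $L_k$ with $k$ even are pairwise anticomplete, and so are those with $k$ odd. Hence $\sum_k\alpha(L_k)\leq 2\alpha(F)\leq \Delta^2$, and some residue class of indices modulo $\Delta$ contributes at most $\Delta$ to this sum. The last assertion holds because $\dist_F(r,\cdot)$ changes by at most one along an edge.
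\end{proof}

Here is the plan for Theorem~\ref{thm:onestep}. As in \cite{AST}, and in Andreae's strategy for cops and robber \cite{andreae}, we keep a bounded number of small, pairwise adjacent, connected sets around a shrinking territory, and we repeatedly add a new set that touches all the old ones. Since we delete neighborhoods, each new set can be joined to each old set through a vertex that sees no other old set. In Section~\ref{sec:private} we show that a large complete model of this kind contains an induced model of $K_h^{(1)}$, so the number of sets stays bounded.

The new sets must have size $O_h(\Delta)$. For this we show in Section~\ref{sec:ball} that most of the weight lies in a ball of radius $O_h(\Delta)$, unless there is a good separator already. Plain ball growing, as in \cite{PRS}, would lose a logarithm here.

An old set may be too far from this ball to be reached by a short path. Cutting it off would cost a layer each time, and these costs could accumulate. In Section~\ref{sec:final} we simply discard such a set, and guard only the part of the boundary that is close to the bulk of the weight. Distances never decrease as the territory shrinks, so a single layer pays for all the discarded sets at once.

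\section{Private models}\label{sec:private}

Let $G$ be a graph and let $m\geq 0$. A \emph{private $m$-model} in $G$ is a sequence $(T_1,\ldots,T_m)$ of pairwise disjoint subsets of $V(G)$, together with a non-empty connected set $B_j\subseteq T_j$ for each $j\in[m]$, called the \emph{body} of $T_j$, such that:
\begin{enumerate}[(M1)]
\item\label{M1} every vertex of $T_j\setminus B_j$ has a neighbor in $B_j$;
\item\label{M2} for all $i<j$, exactly one vertex of $T_j$ has a neighbor in $T_i$, and this vertex, denoted $u_{ij}$, is not in $B_j$; and
\item\label{M3} for each $j$, the vertices $u_{1j},\ldots,u_{j-1,j}$ are distinct.
\end{enumerate}
Every subsequence of a private model is a private model. The sets $T_j$ are pairwise adjacent, but each adjacency can be removed by dropping one vertex. This gives the following.

\begin{theorem}\label{thm:private}
Let $h\geq 2$. If an $h$-restricted graph has a private $m$-model, then $m<h^3$.
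\end{theorem}

\begin{proof}
Let $q=\binom h2$ and $M=h(q+1)$, and note that $M+q=(h^3+h)/2\leq h^3$. Suppose that $m\geq h^3$, and let $J=\{M+1,\ldots,M+q\}$. For all $i\in[M]$ and $j\in J$, choose a neighbor $x_{ij}\in T_i$ of $u_{ij}$. Let
\[A_i=B_i\cup\{x_{ij}:j\in J\}.\]
By \ref{M1}, each $A_i$ is connected.

\sta{\label{st:free}There is an $h$-subset $I$ of $[M]$ such that the sets $(A_i:i\in I)$ are pairwise anticomplete.}

Form a graph on $[M]$ in which $k<i$ are adjacent if $u_{ki}\in A_i$. By \ref{M2} and \ref{M3}, each $i$ has at most $q$ smaller neighbors. So this graph is $(q+1)$-colorable, and it has a stable set $I$ of size $h$. For $k<i$ in $I$, the only vertex of $T_i$ with a neighbor in $T_k$ is missing from $A_i$. Hence \eqref{st:free} holds.
\medskip

Assign distinct indices $j(e)\in J$ to the $2$-subsets $e$ of $I$. For $e=\{k,i\}$ and $j=j(e)$, let
\[S_e=B_j\cup\{u_{kj},u_{ij}\}.\]
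Then $S_e$ is connected by \ref{M1}. There is an edge between $S_e$ and $A_k$, and one between $S_e$ and $A_i$, because $x_{kj}\in A_k$ and $x_{ij}\in A_i$. For every $l<j$ with $l\notin e$, we have $u_{lj}\notin S_e$ by \ref{M2} and \ref{M3}, so $S_e$ is anticomplete to $T_l$. Thus $S_e$ is anticomplete to $A_l$ for all $l\in I\setminus e$, and to $S_{e'}$ whenever $j(e')<j(e)$. Together with \eqref{st:free}, this shows that the sets $A_i$ with $i\in I$ and the sets $S_e$ form an induced model of $K_h^{(1)}$, a contradiction.
\end{proof}

\section{From aligned paths to a heavy ball}\label{sec:ball}

In this section we prove:

\begin{theorem}\label{thm:ball}
Let $h,\Delta\geq 2$ be integers and let $\eps=1/(2h)$. Let $G$ be an $h$-restricted graph with $2\alpha(G)\leq\Delta^2$, and let $w$ be a weight function on $G$. Then one of the following holds.
\begin{enumerate}[\rm (a)]
\item\label{ball:a} There exists $Y\subseteq V(G)$ with $\alpha(Y)\leq h\Delta$ such that every component of $G\setminus Y$ has weight at most $1-\eps$.
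\item\label{ball:b} There exists $c\in V(G)$ with $w(B_G(c,15h^2\Delta))>1-\eps$.
\end{enumerate}
\end{theorem}

The proof performs $h$ rounds of breadth-first search, following Klein, Plotkin and Rao \cite{KPR}. Dichotomies of this kind are familiar consequences of their method in minor-closed classes \cite{rabinovich}, and the method was adapted to region intersection graphs in \cite{lee}. Each round gives a family of shortest paths to a common root, and the $h$ families together give a complete bipartite model.

For a subdivided induced model we need more: the paths of one round must attach to those of another round only along an initial interval. The danger is a vertex just outside the graph searched in some round, which may have neighbors everywhere inside. We therefore choose this graph from an increasing sequence of $\Delta+1$ candidates. All distances are less than $\Delta^2$, so for some candidate, passing to the next one shortens a typical distance by only $O(\Delta)$. The dangerous vertices belong to the next candidate, and so they cannot provide long shortcuts.

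\begin{proof}[Proof of Theorem~\ref{thm:ball}]
Call a set \emph{heavy} if its weight exceeds $1-\eps$. Since $\eps\leq 1/4$, any two heavy sets meet. We assume that \ref{ball:a} fails, so $G\setminus Y$ has a unique heavy component whenever $\alpha(Y)\leq h\Delta$. Let
\[\lambda_i=6hi\Delta\quad\text{for } i\in[h],\qquad D=7h^2\Delta.\]
Let $C_0$ be the heavy component of $G$ and let $W_0=C_0$. For $i=1,\ldots,h$ in turn, we will define:
\begin{itemize}
\item a connected induced subgraph $F_i\supseteq C_{i-1}$ of $G$, and a root $r_i\in C_{i-1}$;
\item a set $Y_i$ with $\alpha(Y_i)\leq\Delta$, the heavy component $C_i\subseteq C_{i-1}$ of $G\setminus(Y_1\cup\cdots\cup Y_i)$, and a set $W_i\subseteq W_{i-1}\cap C_i$;
\item a \emph{depth} $\delta_i(v)=m_i-\dist_{F_i}(r_i,v)$ for each $v\in F_i$, where the integer $m_i$ is such that $0\leq\delta_i(v)<\Delta$ for all $v\in C_i$; and
\item for each $t\in W_i$, a shortest path $P_i(t)$ in $F_i$ from $t$ to $r_i$.
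\end{itemize}
The depth $\delta_i$ changes by at most one along each edge of $F_i$, and it increases by exactly one along each edge of $P_i(t)$, starting from $\delta_i(t)\geq 0$. So the vertices of $P_i(t)$ of depth at most $d$ form an initial segment, of length at most $d$, which we denote by $P_i(t,d)$.

Suppose that rounds $1,\ldots,i-1$ are complete, and choose $r_i\in C_{i-1}$ arbitrarily. For each integer $s\geq 0$, let $F_i^s$ be the subgraph of $G$ induced by
\[C_{i-1}\cup\bigcup_{j<i}\ \bigcup_{t\in W_{i-1}}P_j(t,\lambda_j+s).\]
These graphs are connected, because $W_{i-1}\subseteq C_{i-1}$, and they grow with $s$. For $t\in W_{i-1}$, let $d_s(t)$ be the distance between $r_i$ and $t$ in $F_i^s$.

\sta{\label{st:stable}There is an integer $s_i$ with $(i-1)\Delta\leq s_i<i\Delta$ such that the set
\[E_i=\{t\in W_{i-1}: d_{s_i}(t)-d_{s_i+1}(t)>4h\Delta\}\]
has weight at most $1/(4h)$.}

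For each $t$, the differences $d_s(t)-d_{s+1}(t)$ are non-negative, and their sum over all $s$ is less than $\Delta^2$ by Lemma~\ref{lem:layers}\ref{lay:a}. So one of the $\Delta$ permitted values of $s$ satisfies
\[\sum_{t\in W_{i-1}}w(t)\,(d_s(t)-d_{s+1}(t))\leq\Delta,\]
and \eqref{st:stable} follows.
\medskip

Let $F_i=F_i^{s_i}$ and $F_i^+=F_i^{s_i+1}$. Let $Y_i$ be the set given by Lemma~\ref{lem:layers}\ref{lay:b} for $F_i$ and $r_i$, and let $C_i$ be the heavy component of $G\setminus(Y_1\cup\cdots\cup Y_i)$. Since $C_i$ meets $C_{i-1}$, it is contained in $C_{i-1}$, and hence in a component of $F_i\setminus Y_i$. Let $m_i$ be the maximum of $\dist_{F_i}(r_i,\cdot)$ on $C_i$; then $0\leq \delta_i<\Delta$ on $C_i$. Finally, let $W_i=(W_{i-1}\cap C_i)\setminus E_i$, and choose the paths $P_i(t)$ arbitrarily. Round $i$ is now complete.

After the last round we have $W_h=C_h\setminus(E_1\cup\cdots\cup E_h)$, and so
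\[w(W_h)>1-\eps-1/4\geq 1/2.\]
The next statement is the alignment property.

\sta{\label{st:align}For all $1\leq j<i\leq h$, the following hold.
\begin{enumerate}[\rm (i)]
\item\label{al:i} If $v\in F_j\cap N[F_i]$, then $\delta_j(v)\leq\lambda_j+s_i+1$.
\item\label{al:ii} If $t\in W_i$ and $v\in F_i\cap N[P_j(t)]$, then $\delta_i(v)\leq\lambda_i$.
\end{enumerate}}

We use induction on $i$. For \ref{al:i}, choose $x\in F_i$ equal or adjacent to $v$. If $x\in C_{i-1}$, then $x\in C_j$, and so $\delta_j(v)\leq\Delta\leq\lambda_j$. Otherwise $x\in P_k(t,\lambda_k+s_i)$ for some $k<i$ and $t\in W_{i-1}$. There are three cases.
\begin{itemize}
\item If $k=j$, then $\delta_j(v)\leq\delta_j(x)+1\leq\lambda_j+s_i+1$.
\item If $k<j$, then since $t\in W_j$, statement \ref{al:ii} for the pair $k<j$ gives $\delta_j(v)\leq\lambda_j$.
\item If $k>j$, then since $x\in F_k$, statement \ref{al:i} for the pair $j<k$ gives $\delta_j(v)\leq\lambda_j+s_k+1$, and $s_k<s_i$.
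\end{itemize}
So \ref{al:i} holds.

For \ref{al:ii}, choose $x\in P_j(t)$ equal or adjacent to $v$. Then $x\in F_j\cap N[F_i]$, and \ref{al:i} shows that $x\in P_j(t,\lambda_j+s_i+1)$. This segment is contained in $F_i^+$, because $t\in W_{i-1}$. Therefore $\dist_{F_i^+}(t,v)\leq\lambda_j+s_i+2$. Since $t\notin E_i$, we obtain
\begin{align*}
\dist_{F_i}(r_i,v)\geq\dist_{F_i^+}(r_i,v)
&\geq\dist_{F_i^+}(r_i,t)-(\lambda_j+s_i+2)\\
&\geq\dist_{F_i}(r_i,t)-4h\Delta-(\lambda_j+s_i+2).
\end{align*}
Now $\delta_i(t)\leq\Delta-1$ and $s_i\leq h\Delta-1$, and so
\[\delta_i(v)\leq\delta_i(t)+4h\Delta+\lambda_j+s_i+2\leq\lambda_j+(5h+1)\Delta\leq\lambda_i.\]
Hence \eqref{st:align} holds.
\medskip

Both bounds in \eqref{st:align} are at most $6h^2\Delta+h\Delta\leq D$. Using \ref{al:i} when $i>j$, and \ref{al:ii} with the roles of $i$ and $j$ exchanged when $i<j$, we deduce:

\sta{\label{st:deep}For all distinct $i,j\in[h]$ and all $t\in W_h$, the path $P_i(t)$ is anticomplete to $\{v\in F_j:\delta_j(v)>D\}$.}

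If $m_j\leq D+1$ for some $j$, then $C_j\subseteq B_G(r_j,D+1)$ and \ref{ball:b} holds. So we may assume that $\delta_j(r_j)=m_j\geq D+2$ for all $j\in[h]$.

\sta{\label{st:nofar}There are no $h$ vertices in $W_h$ pairwise at distance more than $2D+3$ in $G$.}

Suppose that $t_1,\ldots,t_h$ are such vertices. For $j,k\in[h]$, we cut $P_j(t_k)$ into three non-empty pieces: the segment $P_j(t_k,D)$, the vertex $q_{jk}$ of depth $D+1$, and the remaining segment $Q_{jk}$, which ends at $r_j$. Let
\[A_j=\bigcup_{k\in[h]}Q_{jk},\qquad U_k=\bigcup_{j\in[h]}P_j(t_k,D).\]
The set $A_j$ is connected through $r_j$, the set $U_k$ is connected through $t_k$, and $q_{jk}$ has a neighbor in each of them. We check that these sets, and the vertices $q_{jk}$, are disjoint and have no other adjacencies.
\begin{itemize}
\item By \eqref{st:deep}, the set $A_j\cup\{q_{j1},\ldots,q_{jh}\}$ is anticomplete to every path $P_i(t_k)$ with $i\neq j$. These paths contain $A_i$, the vertices $q_{ik}$, and the segments $P_i(t_k,D)$.
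\item The set $A_j$ is anticomplete to every segment $P_j(t_k,D)$, because both lie in the induced subgraph $F_j$ and their depths differ by at least two. Comparing depths also shows that no $q_{jk}$ belongs to $A_j$ or to one of these segments.
\item The set $U_k\cup\{q_{1k},\ldots,q_{hk}\}$ is contained in $B_G(t_k,D+1)$, and these $h$ balls are pairwise anticomplete.
\end{itemize}
Thus the sets $A_j$, $U_k$ and $\{q_{jk}\}$ form an induced model of $K_{h,h}^{(1)}$, contrary to Lemma~\ref{lem:restricted}\ref{res:b}. Hence \eqref{st:nofar} holds.
\medskip

By \eqref{st:nofar}, fewer than $h$ balls of radius $2D+3$ centered in $W_h$ cover $W_h$. Since $w(W_h)>1/2$, one of them, say $B_G(c,2D+3)$, has weight more than $\eps$. Apply Lemma~\ref{lem:layers}\ref{lay:b} to $C_0$ and $c$, obtaining a set $Y$ with $\alpha(Y)\leq\Delta$. The heavy component of $G\setminus Y$ meets $B_G(c,2D+3)$, and therefore lies in $B_G(c,2D+3+\Delta)$. As $2D+3+\Delta\leq 15h^2\Delta$, outcome \ref{ball:b} holds, and the proof is complete.
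\end{proof}

\section{From heavy balls to separators}\label{sec:final}

We now combine Theorems~\ref{thm:private} and \ref{thm:ball}. For convenience, we repeat the statement to be proved.

\onestep*

\begin{proof}
Let $\eps=1/(2h)$ and $\rho=15h^2\Delta$. As before, a set is \emph{heavy} if its weight exceeds $1-\eps$. Suppose for a contradiction that $G\setminus N[X]$ has a heavy component whenever $|X|\leq 80h^8\Delta$. We will use the fact that every set $Y$ is dominated by at most $\alpha(Y)$ vertices, namely by a maximal stable subset of $Y$.

For $R\subseteq V(G)$, a vertex $v\in R$ is \emph{central in $R$} if $w(B_R(v,3\rho))>1/2$. If $v$ is central in $R'$ and $R'\subseteq R$, then $v$ is central in $R$. A \emph{position} consists of a set $R\subseteq V(G)$ and a private model $(T_1,\ldots,T_m)$ in $G$ such that:
\begin{enumerate}[(P1)]
\item\label{P1} each $T_i$ is anticomplete to $R$ and has at most $5h^3\rho$ vertices;
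\item\label{P2} if $u\in V(G)\setminus R$ has a neighbor that is central in $R$, then $u$ has a neighbor in $T_1\cup\cdots\cup T_m$; and
\item\label{P3} there exists $c\in R$ such that $B_R(c,\rho)$ is heavy.
\end{enumerate}
By our supposition, outcome \ref{ball:a} of Theorem~\ref{thm:ball} fails for $G$. So $R=V(G)$ and the empty model form a position. Choose a position with $|R|$ minimum, and subject to this with $m$ minimum. Let $c$ be as in \ref{P3}. By Theorem~\ref{thm:private}, we have $m<h^3$.

\sta{\label{st:newset}There is a set $T$ with $c\in T$ and $|T|\leq 5h^3\rho$ such that $(T_1,\ldots,T_m,T)$ is a private model.}

Let $i\in[m]$. Deleting $T_i$ from the model preserves \ref{P1} and \ref{P3}, so by the minimality of $m$ it violates \ref{P2}. Hence some vertex $u_i\notin R$ has a neighbor $v_i$ that is central in $R$, has a neighbor in $T_i$, and has no neighbor in any $T_k$ with $k\neq i$. In particular, $u_1,\ldots,u_m$ are distinct. Since $u_i$ has a neighbor in $R$, it belongs to none of $T_1,\ldots,T_m$, by \ref{P1}.

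The balls $B_R(c,\rho)$ and $B_R(v_i,3\rho)$ both have weight more than $1/2$, so they meet. Thus there is a path in $R$ from $c$ to $v_i$ of length at most $4\rho$. Let $B$ be the union of $\{c\}$ and these $m$ paths, and let $T=B\cup\{u_1,\ldots,u_m\}$, with body $B$. Then $|T|\leq 1+(4\rho+1)m\leq 5h^3\rho$. Since $B\subseteq R$ is anticomplete to every $T_i$, the set $T$ is disjoint from $T_i$, and $u_i$ is its only vertex with a neighbor in $T_i$. Hence \eqref{st:newset} holds.
\medskip

Let $R'=R\setminus N[T]$. The set $R'$ may have neighbors that none of $T_1,\ldots,T_m,T$ dominates. Nevertheless, it is as hard to separate as Theorem~\ref{thm:ball} requires:

\sta{\label{st:robust}For every $Y\subseteq R'$ with $\alpha(Y)\leq h\Delta$, the graph $R'\setminus Y$ has a heavy component.}

Apply Lemma~\ref{lem:layers}\ref{lay:b} to $c$ and the component of $R$ containing it. We obtain an integer $a$ with $\rho<a\leq\rho+\Delta$ such that
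\[Z=\{v\in R:\dist_R(c,v)=a\}\]
satisfies $\alpha(Z)\leq\Delta$. Let $O=B_R(c,a-1)$. Every $v\in O$ is within distance $2\rho$ of $c$ in $R$, so $B_R(v,3\rho)$ contains $B_R(c,\rho)$, and $v$ is central in $R$.

Let $X$ be the union of $T_1,\ldots,T_m,T$, a maximal stable subset of $Z$, and a maximal stable subset of $Y$. Since $m+1\leq h^3$, we have
\[|X|\leq 5h^6\rho+(h+1)\Delta\leq 80h^8\Delta.\]
So $G\setminus N[X]$ has a heavy component $K$, and $K$ meets $B_R(c,\rho)\subseteq O$. Consider a vertex $u\notin O$ with a neighbor in $O$. If $u\in R$, then $u\in Z$. If $u\notin R$, then $u$ has a neighbor in some $T_i$, by \ref{P2}. In both cases $u\in N[X]$. It follows that $K\subseteq O\subseteq R$. As $K$ also avoids $N[T]$ and $Y$, it is contained in a component of $R'\setminus Y$. Hence \eqref{st:robust} holds.
\medskip

We claim that $R'$ and $(T_1,\ldots,T_m,T)$ form a position. Property \ref{P1} follows from \eqref{st:newset} and the definition of $R'$. Property \ref{P3} follows from \eqref{st:robust} and Theorem~\ref{thm:ball}, applied to the induced subgraph $R'$ with the restriction of $w$. For \ref{P2}, let $u\notin R'$ have a neighbor $v$ that is central in $R'$. If $u\notin R$, then since $v$ is central in $R$ as well, $u$ has a neighbor in some $T_i$. If $u\in R$, then $u\in N[T]$. Moreover $u\notin T$, because $v\notin N[T]$, and so $u$ has a neighbor in $T$.

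This establishes the claim. But $c\in R\setminus R'$, contrary to the minimality of $|R|$. Theorem~\ref{thm:onestep} follows.
\end{proof}

It remains to deduce the two results announced in the introduction.

\mainthm*

\begin{proof}
We may assume that $G$ has a vertex. Let $\Delta=\lceil\sqrt{2\alpha(G)}\,\rceil$; then $2\leq\Delta\leq 2\sqrt{\alpha(G)}$. By Lemma~\ref{lem:restricted}\ref{res:a}, the graph $G$ is $h$-restricted.

Start with $X=\varnothing$. Suppose that $G\setminus N[X]$ has a component $K$ with $w(K)>1/2$; there is at most one. Apply Theorem~\ref{thm:onestep} to $G$ and the weight function that equals $w/w(K)$ on $K$ and vanishes elsewhere, and add the resulting set to $X$. Every component of the new graph $G\setminus N[X]$ either has weight less than $1/2$, or lies in $K$ and has weight at most $(1-1/(2h))w(K)$. Since $(1-1/(2h))^{2h}<1/2$, this process stops after at most $2h$ steps. Then $N[X]$ is a $w$-balanced separator, and
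\[|X|\leq 160h^9\Delta\leq 320h^9\sqrt{\alpha(G)}.\qedhere\]
\end{proof}

\maincor*

\begin{proof}
We prove the first assertion by induction on $n$, the case $n=0$ being trivial. Theorem~\ref{thm:main}, with uniform weights, gives a set $X$ with $|X|\leq 320h^9\sqrt n$ such that every component of $G\setminus N[X]$ has at most $n/2$ vertices. Take the tree decomposition of each component given by the inductive hypothesis, and add $N[X]$ to all its bags. Join each of these trees to a new node with bag $N[X]$. This is a tree decomposition of $G$, and each bag is dominated by at most
\[320h^9\sqrt n+1100h^9\sqrt{n/2}\leq 1100h^9\sqrt n\]
vertices. If $G$ has no induced $K_{1,d}$, then $\alpha(N[\{x\}])\leq d$ for every vertex $x$, which gives the second assertion.
\end{proof}

\end{document}
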